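\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\h}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\B}{{\rm B}}
\newcommand{\bh}{{\rm B}(\mathcal{H})}
\newcommand{\mat}[1]{{\rm M}_{#1}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Relative commutants in C$^*$-tensor products]{Relative commutants in C$^*$-tensor products of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

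\begin{abstract}
The tensor product of maximal abelian subalgebras of two von Neumann algebras is maximal abelian in the maximal C$^*$-tensor product. This answers questions of Wassermann and follows from a commutation theorem for the maximal norm. Among the von Neumann algebras with properly infinite commutant, the commutation theorem holds precisely for the injective ones. For semifinite factors with separable preduals, we also determine which pairs of maximal abelian subalgebras have a maximal abelian tensor product for every C$^*$-norm.
\end{abstract}

\maketitle

\section{Introduction and notation}

By Tomita's theorem, the commutant of a tensor product of von Neumann algebras can be computed one factor at a time. If the tensor product is completed in a C$^*$-norm instead of the weak* topology, the corresponding statement may fail, and its validity may depend on the norm. The basic test cases are centres and {\em masas}, that is, maximal abelian self-adjoint subalgebras.

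The centre of a C$^*$-tensor product is the tensor product of the centres. This was proved by Haydon and Wassermann \cite{HW} for the minimal norm and by Archbold \cite{A1} for all norms (see also \cite{Ba}). For relative commutants of general C$^*$-subalgebras the analogous statement is false \cite{A2}. Its failure is connected with Tomiyama's Fubini products \cite{To}, \cite{HK}.

Wassermann \cite{W1} showed that the tensor product of two masas is a masa in the minimal tensor product, and asked what happens for the other norms. He returned to the question in \cite{W3}. There he proved that, for unital algebras, the answer is positive for all norms if one of the masas has the {\em extension property}, which means that its pure states extend uniquely. He also gave a counterexample for the maximal norm, using the algebra $C^*_\lambda(\bff_2)+{\rm K}(\ell_2(\bff_2))$. The case of von Neumann algebras remained open, and \cite[Section 4]{W3} poses the following three questions, where $\h=\ell_2$.

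\smallskip
(1) If $C\cong L^\infty(0,1)$ is a masa of $\bh$, is $C\otimes C^*_\lambda(\bff_2)$ the relative commutant of $C\otimes1$ in $\bh\otimes_{\max}C^*_\lambda(\bff_2)$?

(2) Is $C\otimes\bh$ the relative commutant of $C\otimes 1$ in $\bh\otimes_{\max}\bh$ for every masa $C$ of $\bh$?

(3) Is $C_1\otimes C_2$ a masa of $\bh\otimes_{\max}\bh$ for all masas $C_1,C_2$ of $\bh$?
\smallskip

The solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS} settles (2) for atomic $C$, and (3) when one of the masas is atomic. The remaining masas of $\bh$ lack the extension property \cite{KS}, as do all masas of type II factors with separable preduals \cite{PV}. We know of no earlier answer in these cases.

In Section 2 we answer all three questions affirmatively. We prove that the relative commutant of $N\otimes1$ in $M\otimes_{\max}B$ is $(N'\cap M)\otimes_{\max}B$ for every von Neumann algebra $M$ and unital C$^*$-algebra $B$, provided that the subalgebra $N$ is injective or is the range of a faithful normal conditional expectation. The difficulty is that averages over the unitary group of $N$ converge only weakly, while the maximal norm need not be weak* lower semicontinuous. We overcome it by a category argument, which does not use \cite{MSS}.

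Some assumption on $N$ is needed. In Section 3 we show that if $N\subseteq\bh$ is not injective and $N'$ is properly infinite, then the commutation theorem fails for every C$^*$-norm on the tensor product of $\bh$ and $\B(\ell_2)$. This gives a characterization of injectivity.

The choice of the norm also matters. In Section 4 we prove the converse of Wassermann's theorem for semifinite factors with separable preduals: unless one of the two masas is atomic, their tensor product fails to be maximal abelian for some norm lying between the minimal and the maximal one.

We write $A\odot B$ for the algebraic tensor product and $A\otimes_\beta B$ for its completion in a C$^*$-norm $\beta$. The subscript is dropped if one factor is abelian. The relative commutant of a subset $S$ in the completion under discussion is denoted by $S^c$. Completely positive, contractive completely positive and unital completely positive maps are called c.p., c.c.p.\ and u.c.p., respectively. Conditional expectations are not assumed to be normal. The symbol $\av$ denotes the uniform average over a finite set, and $\tr$ the normalized trace of a matrix.

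The standard results on operator algebras and tensor products that we use can be found in \cite{BO}, \cite{KR}, \cite{Pi}, \cite{T}.

\section{Relative commutants and the maximal tensor norm}

A unital inclusion $N\subseteq M$ of von Neumann algebras has the {\em weak relative Dixmier property} if some conditional expectation from $M$ onto $N'\cap M$ is a point weak* limit of convex combinations of the maps $a\mapsto u^*au$, with $u$ in the unitary group ${\rm U}(N)$. We call $N$ {\em averaging in $M$} if $eNe\subseteq eMe$ has this property for each nonzero projection $e\in N$.

Abelian subalgebras are averaging by the Markov--Kakutani theorem. So are injective ones, since they have Schwartz's property P \cite{C}, \cite{E}, and so are the ranges of faithful normal conditional expectations, by Marrakchi's theorem \cite{M}. (Each of these three assumptions passes to $eNe\subseteq eMe$.)

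\begin{theorem}\label{th21}
Let $N$ be averaging in $M$, let $P=N'\cap M$, let $B$ be a unital C$^*$-algebra and let $\beta$ be the maximal or the minimal norm. Then
\begin{equation}\label{21}
\dist(x,P\odot B)\leq2\sup_{u\in{\rm U}(N)}\|(u\otimes1)x-x(u\otimes1)\|_\beta\qquad(x\in M\otimes_\beta B).
\end{equation}
Consequently $(N\otimes1)^c=P\otimes_\beta B$ in $M\otimes_\beta B$.
\end{theorem}

\begin{proof}
We identify $M$ with $M\otimes1$. Since $P$ is the range of a conditional expectation, the closure of $P\odot B$ is $P\otimes_\beta B$. Hence it suffices to prove (\ref{21}). Both sides are continuous in $x$, so we may assume that $x=\sum_{i=1}^na_i\otimes b_i$, with the $b_i$ linearly independent. Let $V$ be their span, and give $M\odot V\cong M^n$ its weak* topology.

We first find a {\em sequence} of weak* lower semicontinuous seminorms $q_k$ on $M\odot V$ such that
\begin{equation}\label{22}
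\|y\|_\beta=\inf_kq_k(y),\qquad q_k(ayc)\leq\|a\|\,q_k(y)\,\|c\|\qquad(y\in M\odot V,\ a,c\in M).
\end{equation}
For the minimal norm take $q_k=\|\cdot\|_{\min}$. For the maximal norm we use two theorems of Kirchberg. By \cite[Lemma 3.4]{K1}, $V$ lies in a separable unital C$^*$-subalgebra $B_0$ of $B$ such that $A\otimes_{\max}B_0\to A\otimes_{\max}B$ is isometric for every C$^*$-algebra $A$. By \cite{K2}, for a free group $\bff$ the maximal norm on $M\odot C^*(\bff)$ is the supremum of the norms in those representations which are normal on $M$.

Write $B_0=C^*(\bff)/J$ with $\bff$ countable. Choose lifts $\tilde b_i$ of the $b_i$ and a sequential approximate unit $(j_k)$ of $J$, and put
$$q_k\Big(\sum_ic_i\otimes b_i\Big)=\Big\|\sum_ic_i\otimes\tilde b_i(1-j_k)\Big\|_{M\otimes_{\max}C^*(\bff)}.$$
By the second theorem, $q_k$ is a supremum of moduli of weak* continuous functionals, so it is lower semicontinuous. The inequality in (\ref{22}) is clear. The equality holds because $M\otimes_{\max}B_0$ is the quotient of $M\otimes_{\max}C^*(\bff)$ by the ideal $M\otimes_{\max}J$, which has the approximate unit $(1\otimes j_k)$.

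Next we apply Baire's theorem. (A category argument of this kind is used for uniform Roe algebras in \cite{BF}.) Let $r$ be any number greater than the supremum in (\ref{21}). By the Russo--Dye theorem, $\|cx-xc\|_\beta<r$ for all $c$ in the closed unit ball $N_1$ of $N$. Hence the weak* closed sets
$$F_k=\{c\in N_1:\ q_k(cx-xc)\leq r\}$$
cover the weak* compact set $N_1$, and one of them has an interior point $c_0$. Thus there are an index $k$ and normal positive functionals $\rho_1,\ldots,\rho_m$ on $N$ such that
\begin{equation}\label{23}
\{c\in N_1:\ |\rho_l(c-c_0)|<1\ \mbox{for all}\ l\}\subseteq F_k.
\end{equation}
Put $\rho=\sum_l\rho_l$. Call a projection $e\in N$ {\em small} if $9\rho(e)\rho(1)<1$.

Let $e\neq0$ be small and $u\in{\rm U}(eNe)$. Then $c=e^\perp c_0e^\perp+u$ is a contraction and $c-c_0=u-ec_0-e^\perp c_0e$. By the Schwarz inequality,
$$|\rho_l(c-c_0)|\leq3(\rho(e)\rho(1))^{1/2}<1,$$
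so $c\in F_k$. Since $u^*(cx-xc)e=exe-u^*xu$, we obtain
$$q_k(exe-u^*xu)\leq r\qquad(u\in{\rm U}(eNe)).$$
The set of all $y\in M\odot V$ with $q_k(exe-y)\leq r$ is convex and weak* closed. As $N$ is averaging, this set contains an element of $((eNe)'\cap eMe)\odot V$.

Moreover, $(eNe)'\cap eMe=Pe$. Indeed, an element of the left side has the form $c'e$ with $c'\in N'z$, where $z$ is the central support of $e$ in $N$. If $v_\iota\in N$ are partial isometries with $v_\iota^*v_\iota\leq e$ and $\sum v_\iota v_\iota^*=z$, then $c'=\sum v_\iota(c'e)v_\iota^*\in M$. We have therefore found $y_e\in P\odot V$ with
\begin{equation}\label{24}
\|exe-ey_e\|_\beta\leq r.
\end{equation}
Such an element also exists if $e$ is a minimal projection of $N$, since then $eMe=Pe$.

Every nonzero projection of $N$ majorizes a nonzero projection which is minimal or small. For, if it majorizes no minimal projection, it can be split into arbitrarily many nonzero pieces. So a maximal orthogonal family of nonzero minimal or small projections has sum $1$. Since $\rho$ is normal, the complement of a suitable finite subsum is small. Thus $1=e_1+\cdots+e_d$, with orthogonal projections $e_l\in N$ satisfying (\ref{24}). Put $y=\sum_le_ly_{e_l}$. The elements $e_lxe_l-e_ly_{e_l}$ lie in orthogonal corners, hence
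$$\Big\|\sum_le_lxe_l-y\Big\|_\beta\leq r.$$

Let $\mathcal A$ be the convex hull of the maps $w\mapsto u^*wu$ ($u\in{\rm U}(N)$) on $M\otimes_\beta B$. It is a semigroup of contractions, and $\|x-\alpha(x)\|_\beta\leq r$ for all $\alpha\in\mathcal A$. It contains the map $w\mapsto\sum e_lwe_l$, as one sees by averaging over the unitaries $\sum\pm e_l$. It follows that
$$\|x-\alpha(y)\|_\beta\leq2r\qquad(\alpha\in\mathcal A).$$
Finally, $\alpha(y)=\sum_l\alpha(e_l)y_{e_l}$. By the Dixmier approximation theorem \cite[Section 8.3]{KR} we can choose $\alpha$ so that all the $\alpha(e_l)$ are arbitrarily close to the centre of $N$, which is contained in $P$. Hence $\dist(x,P\odot B)\leq2r$.
\end{proof}

Two applications of the theorem give the analogue of Tomita's formula.

\begin{corollary}\label{co22}
If $N_i$ is averaging in $M_i$ for $i=1,2$, then in $M_1\otimes_{\max}M_2$
$$(N_1\odot N_2)^c=(N_1'\cap M_1)\otimes_{\max}(N_2'\cap M_2).$$
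\end{corollary}

\begin{proof}
By Theorem \ref{th21}, an element of the left side lies in $(N_1'\cap M_1)\otimes_{\max}M_2$. Now apply the theorem to $N_2\subseteq M_2$, with $B=N_1'\cap M_1$. The reverse inclusion is obvious.
\end{proof}

For $M=\bh$ the next corollary answers the three questions of Wassermann.

\begin{corollary}\label{co23}
Let $C$ be a masa of a von Neumann algebra $M$ and let $B$ be a unital C$^*$-algebra. Then $(C\otimes1)^c=C\otimes B$ in $M\otimes_{\max}B$. For every masa $D$ of $B$, the algebra $C\otimes D$ is a masa of $M\otimes_{\max}B$.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{th21} with $N=P=C$. Identify $C\otimes B$ with the continuous $B$-valued functions on the spectrum of $C$. Such a function commutes with $1\otimes D$ only if its values lie in $D$, and then it belongs to $C\otimes D$.
\end{proof}

\section{Commutation and injectivity}

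For $M=\bh$, Theorem \ref{th21} applies to the injective subalgebras. We will show that no other algebra with properly infinite commutant satisfies its conclusion. The additional element of the relative commutant will be built from a Kazhdan projection, a device used in related settings by Wassermann \cite{W2} and Ozawa \cite{O}.

Recall that if a discrete group $G$ has property (T), then $C^*(G)$ contains the {\em Kazhdan projection}, whose image in each unitary representation is the projection onto the invariant vectors. The following form of Connes' hypertrace argument \cite{C} lets us compute certain maximal norms spatially.

\begin{proposition}\label{pr31}
Let $G$ have property (T), and let $\sigma$ be a unitary representation of $G$ on a closed subspace $\h'$ of $\h$, extended by $0$ on the orthogonal complement. Let $p$ be the image of the Kazhdan projection under the homomorphism $C^*(G)\to\bh\otimes_{\max}C^*(G)$, $g\mapsto\sigma(g)\otimes g$. If a representation $\rho$ of $C^*(G)$ has the same kernel as the conjugate $\overline\sigma$, then $\id\otimes\rho$ is isometric on the closed ideal $I$ generated by $p$.
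\end{proposition}

\begin{proof}
The representations $\id\otimes\rho$ and $\id\otimes\overline\sigma$ have the same kernel $J$, namely the kernel of the map onto $\bh\otimes_{\min}(C^*(G)/\ker\rho)$. It suffices to show that each state $f$ with $f(p)=1$ vanishes on $J$. For then $pJp=0$, hence $Jp=0$ and $J\cap I=JI=0$.

Put $\psi(a)=f(a\otimes1)$. Since $(\sigma(g)\otimes g)p=p=p(\sigma(g)\otimes g)$, we have
$$\psi(\sigma(g)a\sigma(g)^*)=\psi(a),\qquad f(a\otimes g)=\psi(a\sigma(g)^*)\qquad(a\in\bh,\ g\in G).$$
Day's convexity argument and the Powers--St\o rmer inequality (see \cite[Section 6.2]{BO}) give a net of positive Hilbert--Schmidt operators $h_\nu$ on $\h'$ with $\|h_\nu\|_2=1$, such that $\Tr(h_\nu^2a)\to\psi(a)$ and $\|\sigma(g)h_\nu-h_\nu\sigma(g)\|_2\to0$ for all $a$ and $g$. Thus
$$f(a\otimes g)=\lim_\nu\Tr(h_\nu ah_\nu\sigma(g)^*).$$
The functionals on the right are vector states of $\id\otimes\overline\sigma$, so $f(J)=0$.
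\end{proof}

Decompositions into a row part and a column part are a known way of detecting non-injectivity (see \cite{HP}, \cite{Pi}). We need one in which the row part stays bounded however many unitaries are involved, and we obtain it by sampling. The construction adapts position-based coding \cite{AJW} and sequential decoding \cite{GLM} from quantum information theory.

\begin{proposition}\label{pr32}
Let $u_1,\ldots,u_n$ be unitaries on $\kk$ with $\|\frac1n\sum_iu_i\otimes\overline{u_i}\|\leq\varepsilon^2$, and let $k\geq1$. Then there are operators $t_j(\omega)\in\B(\kk)$, for $1\leq j\leq k$ and $\omega\in\{1,\ldots,n\}^k$, such that
\begin{equation}\label{31}
\sum_{j=1}^kt_j(\omega)t_j(\omega)^*\leq4,\qquad
\big\|\av_\omega\,(u_{\omega_j}-t_j(\omega))^*(u_{\omega_j}-t_j(\omega))\big\|^{1/2}\leq(k+1)\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
By Pisier's theorem $OH=(R,C)_{1/2}$ \cite[Chapter 7]{Pi}, for matrices $v_i$ the number $\|\sum v_i\otimes\overline{v_i}\|^{1/2}$ is the complex interpolation norm, with parameter $1/2$, between $\|\sum v_iv_i^*\|^{1/2}$ and $\|\sum v_i^*v_i\|^{1/2}$. It therefore dominates the norm of the sum of these two spaces. Applying this to finite dimensional compressions and taking weak* limits, we can write $u_i=a_i+b_i$ in $\B(\kk)$ with
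$$\frac1n\sum_ia_ia_i^*\leq\varepsilon^2,\qquad\frac1n\sum_ib_i^*b_i\leq\varepsilon^2.$$
Let $e_i$ be the spectral projection of $b_i^*b_i$ for $[0,1]$, and put $w_i=a_ie_i$. Then $\|w_i\|\leq2$ and $w_iw_i^*\leq a_ia_i^*$. Since $u_i-w_i=b_ie_i+u_ie_i^\perp$, we also have
\begin{equation}\label{32}
(u_i-w_i)^*(u_i-w_i)\leq2(b_i^*b_ie_i+e_i^\perp)\leq2b_i^*b_i.
\end{equation}

Define
$$c_i=(1-\tfrac14w_iw_i^*)^{1/2},\qquad C_0=1,\qquad C_j=c_{\omega_1}\cdots c_{\omega_j},\qquad t_j=C_{j-1}w_{\omega_j}.$$
Then $t_jt_j^*=4(C_{j-1}C_{j-1}^*-C_jC_j^*)$, and summation gives the first inequality in (\ref{31}).

For operator valued functions of $\omega$ consider the norm $|y|=\|\av\,y^*y\|^{1/2}$. It does not increase when $y$ is multiplied on the left by a contraction valued function. By (\ref{32}), $|u_{\omega_j}-w_{\omega_j}|\leq\sqrt2\,\varepsilon$. Since $(1-c_i)^2\leq1-c_i^2=\frac14w_iw_i^*$, averaging first over $\omega_l$ gives
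$$|(1-c_{\omega_l})w_{\omega_j}|^2\leq\tfrac14\varepsilon^2|w_{\omega_j}|^2\leq\varepsilon^2\qquad(l\neq j).$$
As $w_{\omega_j}-t_j=\sum_{l<j}C_{l-1}(1-c_{\omega_l})w_{\omega_j}$, we conclude that $|u_{\omega_j}-t_j|\leq(\sqrt2+j-1)\varepsilon\leq(k+1)\varepsilon$.
\end{proof}

\begin{theorem}\label{th33}
For a von Neumann algebra $N\subseteq\bh$ with properly infinite commutant, the following are equivalent:

(i) $N$ is injective.

(ii) $(N\otimes1)^c=N'\otimes_{\max}B$ in $\bh\otimes_{\max}B$ for every unital C$^*$-algebra $B$.

(iii) $(N\otimes1)^c=N'\otimes_{\min}B$ in $\bh\otimes_{\min}B$ for every unital C$^*$-algebra $B$.

(iv) For some C$^*$-norm $\beta$, the relative commutant of $N\otimes1$ in $\bh\otimes_\beta\B(\ell_2)$ is the closure of $N'\odot\B(\ell_2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th21}, (i) implies (ii) and (iii), and each of these implies (iv). Suppose that $N$ is not injective, so that $P=N'$ is not injective either. We will show that (iv) fails.

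\smallskip
{\em Step 1. Unitaries with a spectral gap.}
Since $P$ is properly infinite, we may write $\h=\h_0\otimes\ell_2$ and $P=P_0\vtens\B(\ell_2)$, where $P_0\cong P\cong P\vtens\B(L^2(\mathbb R))$. Thus $P_0$ contains a copy $Q$ of the crossed product of $P$ by a modular group. The algebra $Q$ is semifinite and is the fixed point algebra of an action of $\mathbb R$ on $P_0$, while $P$ is isomorphic to the fixed point algebra of the dual action on $Q$ \cite[Chapters X and XII]{T}. Averaging these two actions with an invariant mean, we obtain a conditional expectation $\Gamma:P_0\to Q$, and we see that $Q$ is not injective.

Fix a faithful normal semifinite trace $\tau$ on $Q$. The projections of finite trace increase to $1$, so $fQf$ is not injective for some such projection $f$. (Otherwise a point weak* limit of expectations onto these corners would be an expectation from $\B(\h_0)$ onto $Q$.) By \cite[Lemma 2.2]{Ha}, a finite von Neumann algebra which is not injective has a nonzero central summand containing unitaries $v_1,\ldots,v_m$ with $\|\sum v_i\otimes\overline{v_i}\|<m$. We replace $f$ by the unit of this summand. Taking all products of a fixed large length in the $v_i$, we find, for each $\varepsilon>0$, unitaries $u_1,\ldots,u_n\in fQf$ with $\|\frac1n\sum u_i\otimes\overline{u_i}\|\leq\varepsilon^2$.

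Put $\kk=f\h_0$ and $R=fP_0f\subseteq\B(\kk)$. The state $\varphi=\tau(f)^{-1}\tau\circ\Gamma$ on $R$ satisfies
\begin{equation}\label{33}
\varphi(u^*au)=\varphi(a)\qquad(a\in R,\ u\in{\rm U}(fQf)).
\end{equation}

\smallskip
{\em Step 2. An element of the relative commutant.}
For each $k\geq1$ choose unitaries $u_1,\ldots,u_n$ as above with $\varepsilon=2^{-k}/(k+1)$. By Dirichlet's theorem there is a prime $q=q_k$ with $q\equiv-1\pmod{kn^k}$, and we take the sequence $(q_k)$ strictly increasing. The number $d=d_k=(q^2+q)/k$ is a multiple of $n^k$. Let $\Omega_k$ be a set of $d$ elements, mapped onto $\{1,\ldots,n\}^k$ with fibres of equal size. Pulling back the functions in Proposition \ref{pr32}, we get unitaries $u_j(\omega)\in fQf$ and operators $t_j(\omega)\in\B(\kk)$, for $\omega\in\Omega_k$ and $j\leq k$, such that
\begin{equation}\label{34}
\sum_jt_j(\omega)t_j(\omega)^*\leq4,\qquad\av_\omega\|(u_j(\omega)-t_j(\omega))\eta\|^2\leq4^{-k}\|\eta\|^2\quad(\eta\in\kk).
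\end{equation}

The group $G={\rm SL}_3(\mathbb Z)$ has property (T). It acts doubly transitively on the $q^2+q+1$ points of the projective plane over $\mathbb Z/q\mathbb Z$, so it has an irreducible unitary representation of dimension $q^2+q=kd$. We realize this representation, denoted by $\rho_k$, on $\cl_k=\ell_2(\Omega_k\times\{1,\ldots,k\})$. The $\rho_k$ are mutually inequivalent. Let $\rho=\bigoplus\rho_k$ act on $\cl=\bigoplus\cl_k\cong\ell_2$.

In the factor $\ell_2$ of $\h=\h_0\otimes\ell_2$ choose mutually orthogonal copies of $\ell_2(\Omega_k)$ and of $\cl_k$, one of each for every $k$ and every $s\in\{-1,1\}^k$. They give mutually orthogonal subspaces
$$\h_{k,s}=\kk\otimes\ell_2(\Omega_k),\qquad\h'_{k,s}=\kk\otimes\cl_k$$
of $\h$. Let $S_k,T_k\in\bh$ vanish on the orthogonal complement of $\bigoplus_s\h'_{k,s}$ and map $\h'_{k,s}$ into $\h_{k,s}$ by
$$S_k(\eta\otimes\delta_{\omega,j})=s_ju_j(\omega)\eta\otimes\delta_\omega,\qquad T_k(\eta\otimes\delta_{\omega,j})=s_jt_j(\omega)\eta\otimes\delta_\omega.$$
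By (\ref{34}), $\|T_k\|\leq2$, so the orthogonal sum $T=\sum_kT_k$ is bounded. For $s,s'\in\{-1,1\}^k$ define an isometry $V_{s,s'}:\kk\to\h_{k,s}\otimes\cl_k\subseteq\h\otimes\cl$ by
$$V_{s,s'}\eta=(kd)^{-1/2}\sum_{\omega,j}s'_j\,(u_j(\omega)\eta\otimes\delta_\omega)\otimes\delta_{\omega,j}.$$

Let $\sigma=\bigoplus_{k,s}1_\kk\otimes\overline{\rho_k}$ act on $\h'=\bigoplus_{k,s}\h'_{k,s}$, where the bar denotes entrywise conjugation. Let $p$ and $I$ be as in Proposition \ref{pr31}, which applies to our $\rho$. By Schur's lemma, the range of $(\id\otimes\rho)(p)$ is the orthogonal sum of the spaces $\kk\otimes\xi_k\subseteq\h'_{k,s}\otimes\cl_k$, where
$$\xi_k=(kd)^{-1/2}\sum_{\omega,j}\delta_{\omega,j}\otimes\delta_{\omega,j}.$$
On the summand with index $(k,s)$ we have $(S_k\otimes1)(\eta\otimes\xi_k)=V_{s,s}\eta$. By (\ref{34}), the restriction of $(S_k-T_k)\otimes1$ to this summand has norm at most $2^{-k}$. The ranges for different $s$ are orthogonal, so Proposition \ref{pr31} gives $\|((S_k-T_k)\otimes1)p\|_{\max}\leq2^{-k}$. Hence we can define
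$$y=(T\otimes1)p+\sum_k((S_k-T_k)\otimes1)p\in I,\qquad x=yy^*.$$
The image of $x$ under $\id\otimes\rho$ is the projection
$$X=\sum_k\sum_{s\in\{-1,1\}^k}V_{s,s}V_{s,s}^*.$$
Its matrix entries relative to $\ell_2\otimes\cl$ lie in $R$. So $X$ belongs to $P\vtens\B(\cl)$ and commutes with $N\otimes1$. Since $\id\otimes\rho$ is injective on $I$, the element $x$ commutes with $N\otimes1$ in $\bh\otimes_{\max}C^*(G)$.

For any C$^*$-norm $\beta$, the image of $x$ in $\bh\otimes_\beta\B(\cl)$ therefore lies in $(N\otimes1)^c$. If this image were in the closure of $P\odot\B(\cl)$, then $X$ would be in $P\otimes_{\min}\B(\cl)$. It remains to exclude this.

\smallskip
{\em Step 3. The distance from $X$ to $P\odot\B(\cl)$.}
If $z\in P\vtens\B(\cl)$, then $V_{s,s'}^*zV_{s,s'}\in R$. So, averaging over $\{-1,1\}^k$, we can define a functional of norm at most $2$ on $P\vtens\B(\cl)$ by
$$\gamma_k(z)=\av_s\,\varphi(V_{s,s}^*zV_{s,s})-\av_{s,s'}\,\varphi(V_{s,s'}^*zV_{s,s'}).$$
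Since $V_{s,s'}^*XV_{s,s'}=(\frac1k\sum_js_js'_j)^2\,1_\kk$, we have $\gamma_k(X)=1-1/k$.

Let $a\in P$ and $b\in\B(\cl)$. Denote by $a_{\omega,\omega'}(s)\in R$ the entries of the compression of $a$ to $\h_{k,s}$, and by $b_{\omega j,\omega'l}$ the entries of the compression of $b$ to $\cl_k$. Put $a^{jl}_{\omega,\omega'}=\av_s\,s_js_la_{\omega,\omega'}(s)$. In the expansion of $\gamma_k(a\otimes b)$ the terms with $j=l$ cancel, and the remaining terms of the second average vanish. Thus
\begin{equation}\label{35}
\gamma_k(a\otimes b)=\frac1{kd}\sum_{j\neq l}\sum_{\omega,\omega'}b_{\omega j,\omega'l}\ \varphi\big(u_j(\omega)^*a^{jl}_{\omega,\omega'}u_l(\omega')\big).
\end{equation}
Write $\|c\|_\varphi=\varphi(c^*c)^{1/2}$. By the Schwarz inequality and (\ref{33}), the last factor in (\ref{35}) has modulus at most $\|a^{jl}_{\omega,\omega'}\|_\varphi$. The functions $s\mapsto s_js_l$ ($j<l$) are orthonormal, so Bessel's inequality gives
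$$\sum_{j\neq l}\sum_{\omega,\omega'}\|a^{jl}_{\omega,\omega'}\|_\varphi^2\leq2\,\av_s\sum_{\omega'}\varphi\Big(\sum_\omega a_{\omega,\omega'}(s)^*a_{\omega,\omega'}(s)\Big)\leq2d\|a\|^2.$$
Also $\sum|b_{\omega j,\omega'l}|^2\leq kd\|b\|^2$. It follows from (\ref{35}) that
$$|\gamma_k(a\otimes b)|\leq(2/k)^{1/2}\|a\|\|b\|.$$
Hence $\gamma_k(z)\to0$ for each $z\in P\odot\B(\cl)$, while $\gamma_k(X)\to1$. Therefore $\|X-z\|\geq1/2$ for all such $z$.
\end{proof}

The assumption on the commutant is automatic in type III, and it can always be achieved by amplification. So a von Neumann algebra is injective if and only if (ii), or (iii), holds in each of its faithful normal representations.

\smallskip
{\em Problem.} Does Theorem \ref{th33} remain true if $N'$ is of type II$_1$?

\section{Masas and intermediate tensor norms}

The proof of Theorem \ref{th21} depends on (\ref{22}). We now show that for other norms its conclusion can fail even for masas. We will use a state which is discontinuous for the minimal norm, obtained by the method of Junge and Pisier \cite{JP} (see also \cite{HT}, \cite{OP}). The point is to position the matrix algebras in that construction so that the masas act as scalars wherever the discontinuity occurs.

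Let $M$ be a semifinite factor with trace $\Tr$. For a nonzero finite projection $e$ put $\psi_e=\Tr(e\,\cdot\,)/\Tr(e)$. A masa is {\em atomic} if it is generated by its minimal projections.

\begin{proposition}\label{pr41}
Let $M$ be a semifinite factor with separable predual, $C$ a masa of $M$ which is not atomic, and $(n_t)_{t\geq1}$ a sequence of positive integers. Then there are mutually orthogonal nonzero finite projections $e_t\in M$, a free ultrafilter $\cu$ and a character $\chi$ of $C$ such that $e_tMe_t$ contains $\mat{n_t}$ unitally and
\begin{equation}\label{41}
\lim_{t\to\cu}\psi_{e_t}(c)=\chi(c)\qquad(c\in C).
\end{equation}
\end{proposition}

\begin{proof}
Let $z\neq0$ be the unit of the diffuse part of $C$. If $M=\bh$, let $\mathcal S$ be the set of states on $C$ given by unit vectors in $z\h$. If $M$ is of type II, let $\mathcal S$ be the set of all the states $\psi_e|C$. In both cases $\mathcal S$ is norm separable, and for each nonzero projection $p\in Cz$ some $\mu\in\mathcal S$ satisfies $\mu(p)=1$. Let $(\mu_t)$ list a countable dense subset of $\mathcal S$, with each member repeated infinitely often.

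It suffices to choose the $e_t$ so that $\|\psi_{e_t}|C-\mu_t\|\to0$. Indeed, let $\chi$ be a character with $\chi(z)=1$. Consider the sets
$$\{t>m:\ \psi_{e_t}(p)>1-1/m\},$$
where $m\geq1$ and $p\in Cz$ is a projection with $\chi(p)=1$. They have the finite intersection property, so they belong to a free ultrafilter $\cu$. Then (\ref{41}) holds for all projections in $C$, hence for all $c\in C$.

Suppose that $M=\bh$. Since $Cz\cong L^\infty(\mathbb T)$, it contains a unitary $u$ whose powers tend weakly to $0$. If $\mu_t$ is given by the vector $\eta$, it is also given by each $u^m\eta$. For rapidly increasing $m_1,\ldots,m_{n_t}$, the vectors $u^{m_i}\eta$ are nearly orthonormal and nearly orthogonal to the ranges of $e_1,\ldots,e_{t-1}$. The Gram--Schmidt process yields a projection $e_t$ of rank $n_t$, orthogonal to the previous ones, with $\|\psi_{e_t}|C-\mu_t\|\leq1/t$.

Suppose now that $M$ is of type II. We claim that a nonzero finite projection $f$ can be halved with an arbitrarily small change of $\psi_f|C$. Take $m\geq2$ anticommuting self-adjoint unitaries $s_1,\ldots,s_m$ in $fMf$, and consider the hermitian functionals $\theta_j(c)=\psi_f(s_jc)$ on $C$. Let $c_j=\sum_\alpha\gamma_{j\alpha}p_\alpha$, where $(p_\alpha)$ is a finite partition of $1$ by projections in $C$ and $\gamma_{j\alpha}\in[-1,1]$. Since $\sum_j\gamma_{j\alpha}s_j\leq\sqrt m\,f$, we have
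$$\sum_j\theta_j(c_j)=\sum_\alpha\psi_f\Big(\sum_j\gamma_{j\alpha}s_jp_\alpha\Big)\leq\sqrt m\sum_\alpha\psi_f(p_\alpha)=\sqrt m.$$
Hence $\sum_j\|\theta_j\|\leq\sqrt m$, and $\|\theta_j\|\leq m^{-1/2}$ for some $j$. The projection $f'=(f+s_j)/2$ has half the trace of $f$, and $\psi_{f'}|C=\psi_f|C+\theta_j$. This proves the claim.

By repeated halving we find finite projections $f_t\neq0$ with
$$\|\psi_{f_t}|C-\mu_t\|\leq1/t,\qquad\Tr(f_{t+1})\leq2^{-t-1}\Tr(f_t).$$
The projections $e_t=f_t\wedge(\bigvee_{s>t}f_s)^\perp$ are mutually orthogonal, and
$$\Tr(f_t-e_t)\leq\sum_{s>t}\Tr(f_s)\leq2^{-t}\Tr(f_t).$$
So $e_t\neq0$ and $\|\psi_{e_t}-\psi_{f_t}\|\to0$. Each $e_tMe_t$ is a II$_1$ factor, hence contains $\mat{n_t}$ unitally.
\end{proof}

Let $\bff$ be the free group on $g_1,g_2,g_3$, with word length $|\cdot|$, left regular representation $\lambda$, von Neumann algebra $L(\bff)$ and trace $\tau$. Haagerup and Thorbj\o rnsen \cite{HT} proved that there are unitary representations $\sigma_t:\bff\to\mat{n_t}$ with
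\begin{equation}\label{42}
\lim_t\|\sigma_t(f)\|=\|\lambda(f)\|\qquad(f\in\mathbb C[\bff]).
\end{equation}
Any such sequence embeds $C^*_\lambda(\bff)$ in $\prod\mat{n_t}/\bigoplus\mat{n_t}$. Since $C^*_\lambda(\bff)$ has a unique tracial state, it also embeds $L(\bff)$ in the tracial ultraproduct of the $\mat{n_t}$ along any free ultrafilter $\cu$. The trace preserving expectation then gives a u.c.p.\ map $\Theta_\cu:\prod\mat{n_t}\to L(\bff)$, determined by
\begin{equation}\label{43}
\tau(\Theta_\cu((y_t))\lambda(g))=\lim_{t\to\cu}\tr(y_t\sigma_t(g))\qquad(g\in\bff).
\end{equation}
It vanishes on null sequences and sends $(\sigma_t(g))_t$ to $\lambda(g)$.

\begin{proposition}\label{pr42}
There is a sequence $(\sigma_t)$ which satisfies (\ref{42}) and the following conditions for every $t$.

(a) $\|\sum_{j=1}^3\sigma_s(g_j)\otimes\sigma_t(g_j)\|\leq2.9$ for all $s\neq t$.

(b) For each c.c.p.\ map $\Lambda:\prod_{s>t}\mat{n_s}\to\mat{n_t}$ there is a c.c.p.\ map $\tilde\Lambda:C^*_\lambda(\bff)\to\mat{n_t}$ such that
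$$\|\Lambda((\sigma_s(g))_{s>t})-\tilde\Lambda(\lambda(g))\|\leq1/t\qquad(|g|\leq t).$$

(c) Let $A_t=\bigoplus_{s<t}\mat{n_s}$. For each c.c.p.\ map $\Lambda:A_t\to\mat{n_t}$ there is a c.c.p.\ map $\tilde\Lambda:A_t\to L(\bff)$ such that
$$|\tr(\Lambda(y)\sigma_t(g))-\tau(\tilde\Lambda(y)\lambda(g))|\leq\|y\|/t\qquad(y\in A_t,\ |g|\leq t).$$

These properties are inherited by subsequences.
\end{proposition}

\begin{proof}
Start with any sequence $\pi_m:\bff\to\mat{d_m}$ satisfying (\ref{42}). We select a subsequence inductively. Suppose that $\sigma_s$ has been chosen for $s<t$. By (\ref{42}), Fell's absorption principle and \cite{AO},
$$\limsup_m\Big\|\sum_j\sigma_s(g_j)\otimes\pi_m(g_j)\Big\|=\Big\|\sum_j\sigma_s(g_j)\otimes\lambda(g_j)\Big\|=\Big\|\sum_j\lambda(g_j)\Big\|=2\sqrt2.$$
So (a) holds for all $s<t$ if $\sigma_t=\pi_m$ with $m$ large.

Condition (c) also holds for all large $m$. Otherwise there would be maps $\Lambda_m:A_t\to\mat{d_m}$ violating it for an infinite set of indices $m$. Put $\Lambda_m=0$ for the other indices, let $\cu$ be a free ultrafilter containing this set, and let $\tilde\Lambda(y)=\Theta_\cu((\Lambda_m(y))_m)$. Since $A_t$ is finite dimensional, (\ref{43}) shows that $\tilde\Lambda$ satisfies the estimate in (c) for $\cu$-almost all $m$, a contradiction. Choose $\sigma_t$ accordingly.

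Next, there is an $m_0$ such that the conclusion of (b) holds for all c.c.p.\ maps $\prod_{m\geq m_0}\mat{d_m}\to\mat{n_t}$, with $(\pi_m(g))_{m\geq m_0}$ in place of $(\sigma_s(g))_{s>t}$. Otherwise take a violating map for each $m_0$, and regard all these maps as defined on $\prod_m\mat{d_m}$. A pointwise cluster point vanishes on $\bigoplus_m\mat{d_m}$. It therefore induces a c.c.p.\ map on $C^*_\lambda(\bff)$, which gives the required approximation for infinitely many of the violating maps, a contradiction. We choose all later terms with $m\geq m_0$.

A map on a subproduct can be composed with the coordinate projection onto that subproduct. This gives (b), and also the last assertion.
\end{proof}

\begin{theorem}\label{th43}
Let $M_1,M_2$ be semifinite factors with separable preduals and let $C_i$ be a masa of $M_i$. Then $C_1\otimes C_2$ is a masa of $M_1\otimes_\beta M_2$ for every C$^*$-norm $\beta$ if and only if $C_1$ or $C_2$ is atomic.
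\end{theorem}

\begin{proof}
A factor with an atomic masa is of type I, and this masa has the extension property by \cite{MSS}. Thus sufficiency follows from Wassermann's theorem \cite[Corollary 3]{W3}, recalled in Section 1. Suppose that neither masa is atomic.

\smallskip
{\em Step 1. A u.c.p.\ map on each factor.}
We use the odd terms of the sequence in Proposition \ref{pr42} for $M_1$ and the even terms for $M_2$. In this step we treat one factor $M$ with its masa $C$, and write $(\sigma_t)$ for the corresponding subsequence.

Take $e_t$, $\cu$ and $\chi$ from Proposition \ref{pr41}. The inclusions $\mat{n_t}\subseteq e_tMe_t$ identify $\prod\mat{n_t}$ with a subalgebra of
$$\Delta=\Big\{\sum_te_tae_t:\ a\in M\Big\}.$$
Let $D\subseteq\Delta$ be the C$^*$-algebra generated by the elements $\sigma(g)=\sum_t\sigma_t(g)$. Let $E_t:M\to\mat{n_t}$ be the compression by $e_t$ followed by the trace preserving expectation. Define a u.c.p.\ map $\Phi:M\to L(\bff)$ by $\Phi(a)=\Theta_\cu((E_t(a))_t)$. Then $\Phi(\sigma(g))=\lambda(g)$ and $\tau\circ\Phi=\lim_\cu\psi_{e_t}$.

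If $a\in\Delta$, then $ae_ta^*\leq\|a\|^2e_t$, so that $\psi_{e_t}(a^*c^*ca)\leq\|a\|^2\psi_{e_t}(c^*c)$. Hence, by (\ref{41}),
\begin{equation}\label{44}
\tau(\Phi(a^*c^*ca))=0\qquad(a\in\Delta,\ c\in\ker\chi).
\end{equation}

Call $a\in M$ {\em off-diagonal} if $e_tae_t=0$ for all $t$. Recall that a map into a von Neumann algebra is {\em weakly nuclear} if it is a point weak* limit of maps having c.c.p.\ factorizations through finite dimensional C$^*$-algebras. We claim that, for an off-diagonal contraction $a$, the map $d\mapsto\Phi(a^*da)$ on $D$ is a sum of two weakly nuclear maps.

Write $d=d_{<t}+d_t+d_{>t}$ according to the coordinates in $\prod\mat{n_s}$. Let $\Lambda_t^-$ and $\Lambda_t^+$ be the restrictions of $E_t(a^*\cdot a)$ to $A_t$ and to $\prod_{s>t}\mat{n_s}$. Since $E_t(a^*d_ta)=0$, we have $\Phi(a^*da)=\Psi^-(d)+\Psi^+(d)$, where
$$\Psi^-(d)=\Theta_\cu((\Lambda_t^-(d_{<t}))_t),\qquad\Psi^+(d)=\Theta_\cu((\Lambda_t^+(d_{>t}))_t).$$
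Let $\tilde\Lambda_t^-$ and $\tilde\Lambda_t^+$ be the maps given by (c) and (b). By (\ref{43}),
$$\lim_{t\to\cu}\tau(\tilde\Lambda_t^-(d_{<t})\lambda(g))=\tau(\Psi^-(d)\lambda(g))\qquad(d\in D,\ g\in\bff).$$
So the maps $d\mapsto\tilde\Lambda_t^-(d_{<t})$, which factor through $A_t$, converge to $\Psi^-$ in the point weak* topology.

On the other hand, $\Psi^+=\Theta_\cu\circ\tilde\Lambda^+\circ\kappa$, where $\tilde\Lambda^+=(\tilde\Lambda_t^+)_t$ and $\kappa:D\to C^*_\lambda(\bff)$ is the homomorphism with $\kappa(\sigma(g))=\lambda(g)$. Indeed, by (b) the two sides agree on each $\sigma(g)$. By Arveson's theorem, $\tilde\Lambda^+$ extends to a c.c.p.\ map $\B(\ell_2(\bff))\to\prod\mat{n_t}$. The inclusion $C^*_\lambda(\bff)\subseteq\B(\ell_2(\bff))$ is nuclear, since $\bff$ is exact \cite[Chapter 5]{BO}. Hence $\Psi^+$ is nuclear, and the claim is proved.

\smallskip
{\em Step 2. The norm.}
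We now label the objects of Step 1 with $i=1,2$. We conjugate $\Phi_2$ by the unitary $\delta_g\mapsto\delta_{g^{-1}}$ of $\ell_2(\bff)$, without changing its name. It then takes values in $L(\bff)'$ and sends $\sigma^{(2)}(g)$ to the right translation $\delta_w\mapsto\delta_{wg^{-1}}$. With $\delta$ the basis vector at the unit of $\bff$, the formula
$$\varphi(a\otimes b)=\langle\Phi_1(a)\Phi_2(b)\delta,\delta\rangle$$
defines a state on $M_1\otimes_{\max}M_2$ \cite[Theorem 3.5.3]{BO}. Let $\pi$ be its GNS representation, with cyclic vector $\xi$, and put
$$\|y\|_\beta=\max\{\|y\|_{\min},\|\pi(y)\|\}\qquad(y\in M_1\odot M_2).$$

Consider $h=\sum_{j=1}^3\sigma^{(1)}(g_j)\otimes\sigma^{(2)}(g_j)\in D_1\odot D_2$. By (a), $\|h\|_{\min}\leq2.9$, whereas $\varphi(h)=3$. Thus the positive part
$$x=(h^*h-2.9^2)_+\in M_1\otimes_\beta M_2$$
is nonzero, lies in the closure of $D_1\odot D_2$, and has image $0$ in $M_1\otimes_{\min}M_2$. The map onto the minimal tensor product is injective on $C_1\otimes C_2$, so $x\notin C_1\otimes C_2$. To finish the proof we only have to show that $\pi(x)$ commutes with $\pi(C_1\odot C_2)$.

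\smallskip
{\em Step 3. The range of $\pi(x)$.}
Let $a\in M_1$ and $b\in M_2$ be contractions, with $a$ off-diagonal, and let $\zeta=\pi(a\otimes b)\xi$. On $D_1\odot D_2$ the vector functional of $\zeta$ is
$$d_1\otimes d_2\mapsto\langle\Phi_1(a^*d_1a)\Phi_2(b^*d_2b)\delta,\delta\rangle.$$
Suppose that the first of the two maps in this formula is replaced by a map into $L(\bff)$ with a c.c.p.\ factorization through a finite dimensional algebra $A$. The resulting functional is contractive for the minimal norm, since $A\odot D_2$ has only one C$^*$-norm. By the claim in Step 1, the vector functional of $\zeta$ is therefore bounded for the minimal norm on $D_1\odot D_2$. Consequently $\langle\pi(x)\zeta,\zeta\rangle=0$, and $\pi(x)\zeta=0$ because $x\geq0$. The same holds if $b$ is off-diagonal instead of $a$.

Every element of $M_i$ is the sum of an element of $\Delta_i$ and an off-diagonal element. Since $x$ is in the closure of $\Delta_1\odot\Delta_2$, it follows that the range of $\pi(x)$ is contained in the closure $\kk$ of $\pi(\Delta_1\odot\Delta_2)\xi$. For $a\in\Delta_1$, $b\in\Delta_2$ and $c\in\ker\chi_1$, (\ref{44}) gives
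$$\|\pi(ca\otimes b)\xi\|^2\leq\|b\|^2\,\tau(\Phi_1(a^*c^*ca))=0.$$
The same argument applies in the second variable. So each $c\in C_1\odot C_2$ acts on $\kk$ as the scalar $\chi(c)$, where $\chi=\chi_1\otimes\chi_2$. Hence $\pi(c)\pi(x)=\chi(c)\pi(x)$. Applying this to $c^*$ and taking adjoints, we get $\pi(x)\pi(c)=\chi(c)\pi(x)$ as well.
\end{proof}

\begin{example}\label{ex44}
Let $C=L^\infty(0,1)$ and $M=\B(L^2(0,1))$, or let $C$ be any masa of the hyperfinite II$_1$ factor $M$. With $\beta$ as in the last proof, there are canonical surjections
$$M\otimes_{\max}M\longrightarrow M\otimes_\beta M\longrightarrow M\otimes_{\min}M.$$
The algebra $C\otimes C$ is maximal abelian in the first completion by Corollary \ref{co23} and in the last by \cite{W1}, but it is not maximal abelian in the middle one.
\end{example}

\begin{thebibliography}{99}

\bibitem{AO} C. A. Akemann and P. A. Ostrand, {\em Computing norms in group C$^*$-algebras,} Amer. J. Math. {\bf 98} (1976), 1015--1047.

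\bibitem{AJW} A. Anshu, R. Jain and N. A. Warsi, {\em Building blocks for communication over noisy quantum networks,} IEEE Trans. Inform. Theory {\bf 65} (2019), 1287--1306.

\bibitem{A1} R. J. Archbold, {\em On the centre of a tensor product of C$^*$-algebras,} J. London Math. Soc. (2) {\bf 10} (1975), 257--262.

\bibitem{A2} R. J. Archbold, {\em A counterexample for commutation in tensor products of C$^*$-algebras,} Proc. Amer. Math. Soc. {\bf 81} (1981), 562--564.

\bibitem{Ba} C. J. K. Batty, {\em On relative commutants in tensor products of C$^*$-algebras,} Math. Z. {\bf 151} (1976), 215--218.

\bibitem{BF} B. M. Braga and I. Farah, {\em On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces,} Trans. Amer. Math. Soc. {\bf 374} (2021), 1007--1040.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em C$^*$-algebras and finite-dimensional approximations,} Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., Providence, RI, 2008.

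\bibitem{C} A. Connes, {\em Classification of injective factors,} Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem{E} G. A. Elliott, {\em On approximately finite-dimensional von Neumann algebras, II,} Canad. Math. Bull. {\bf 21} (1978), 415--418.

\bibitem{GLM} V. Giovannetti, S. Lloyd and L. Maccone, {\em Achieving the Holevo bound via sequential measurements,} Phys. Rev. A {\bf 85} (2012), 012302.

\bibitem{Ha} U. Haagerup, {\em Injectivity and decomposition of completely bounded maps,} Lecture Notes in Math. {\bf 1132}, Springer, Berlin, 1985, 170--222.

\bibitem{HP} U. Haagerup and G. Pisier, {\em Bounded linear operators between C$^*$-algebras,} Duke Math. J. {\bf 71} (1993), 889--925.

\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, {\em A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group,} Ann. of Math. {\bf 162} (2005), 711--775.

\bibitem{HW} R. Haydon and S. Wassermann, {\em A commutation result for tensor products of C$^*$-algebras,} Bull. London Math. Soc. {\bf 5} (1973), 283--287.

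\bibitem{HK} T. Huruya and S.-H. Kye, {\em Fubini products of C$^*$-algebras and applications to C$^*$-exactness,} Publ. Res. Inst. Math. Sci. {\bf 24} (1988), 765--773.

\bibitem{JP} M. Junge and G. Pisier, {\em Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$,} Geom. Funct. Anal. {\bf 5} (1995), 329--363.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, {\em Fundamentals of the theory of operator algebras, Vols. I, II,} Academic Press, 1983, 1986.

\bibitem{KS} R. V. Kadison and I. M. Singer, {\em Extensions of pure states,} Amer. J. Math. {\bf 81} (1959), 383--400.

\bibitem{K1} E. Kirchberg, {\em On non-semisplit extensions, tensor products and exactness of group C$^*$-algebras,} Invent. Math. {\bf 112} (1993), 449--489.

\bibitem{K2} E. Kirchberg, {\em Commutants of unitaries in UHF algebras and functorial properties of exactness,} J. Reine Angew. Math. {\bf 452} (1994), 39--77.

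\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, {\em Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem,} Ann. of Math. {\bf 182} (2015), 327--350.

\bibitem{M} A. Marrakchi, {\em On the weak relative Dixmier property,} Proc. London Math. Soc. {\bf 122} (2021), 118--123; arXiv:1907.00615.

\bibitem{O} N. Ozawa, {\em An application of expanders to $B(\ell_2)\otimes B(\ell_2)$,} J. Funct. Anal. {\bf 198} (2003), 499--510.

\bibitem{OP} N. Ozawa and G. Pisier, {\em A continuum of C$^*$-norms on $B(H)\otimes B(H)$ and related tensor products,} Glasgow Math. J. {\bf 58} (2016), 433--443.

\bibitem{Pi} G. Pisier, {\em Introduction to operator space theory,} London Math. Soc. Lecture Note Ser. {\bf 294}, Cambridge Univ. Press, 2003.

\bibitem{PV} S. Popa and S. Vaes, {\em Paving over arbitrary MASAs in von Neumann algebras,} Anal. PDE {\bf 8} (2015), 1001--1023.

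\bibitem{T} M. Takesaki, {\em Theory of operator algebras I, II,} Springer, 1979, 2003.

\bibitem{To} J. Tomiyama, {\em Tensor products and approximation problems of C$^*$-algebras,} Publ. Res. Inst. Math. Sci. {\bf 11} (1975), 163--183.

\bibitem{W1} S. Wassermann, {\em The slice map problem for C$^*$-algebras,} Proc. London Math. Soc. (3) {\bf 32} (1976), 537--559.

\bibitem{W2} S. Wassermann, {\em C$^*$-algebras associated with groups with Kazhdan's property T,} Ann. of Math. {\bf 134} (1991), 423--431.

\bibitem{W3} S. Wassermann, {\em Tensor products of maximal abelian subalgebras of C$^*$-algebras,} Glasgow Math. J. {\bf 50} (2008), 209--216; arXiv:0711.0131.

\end{thebibliography}
\end{document}
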